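\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{conj}[teor]{Conjecture}
\newtheorem{rem}[teor]{Remark}

\title[HS conjecture and one non-abelian chief factor]{The Herzog-Sch\"onheim conjecture for groups with one non-abelian chief factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Herzog-Sch\"onheim conjecture, a group cannot be partitioned into finitely many cosets of proper subgroups of pairwise different indices. We prove this for every finite group with at most one non-abelian chief factor. The result remains true if any number of sufficiently large non-abelian composition factors is added.
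\end{abstract}

\maketitle

\section{Introduction}

If the integers are a disjoint union of finitely many, and at least two, arithmetic progressions, then two of the progressions have the same difference. This was predicted by Erd\H{o}s and confirmed by Davenport, Mirsky, Newman and Rado. In 1974 Herzog and Sch\"onheim asked for the same conclusion in an arbitrary group.

\begin{conj}[Herzog-Sch\"onheim Conjecture \cite{HS}]
If a group $G$ is the disjoint union of cosets $x_1H_1,\ldots,x_kH_k$ with $k\geq 2$, then two of the indices $[G:H_i]$ are equal.
\end{conj}

The problem reduces to finite groups \cite{KZ}. It has a positive answer for nilpotent groups and groups with a Sylow tower \cite{BFF86,BFF87}, and for groups of order less than $1440$ \cite{MS}. Garonzi and Margolis \cite{GM} settled simple and symmetric groups by bounding the sum of the reciprocals of all subgroup indices. Recently Menon \cite{Menon} proved the conjecture for solvable groups. Owens and Hart \cite{OH} proved it for almost simple groups and for extensions of a simple group by a group of prime power order.

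We show that arbitrary solvable groups can be placed both above and below a simple group, or any direct power of it.

\begin{teor}\label{th:One}
Let $G$ be a finite group with normal subgroups $R\leq L$ such that $R$ and $G/L$ are solvable and $L/R$ is a direct power of a simple group. Then the Herzog-Sch\"onheim Conjecture holds for $G$. In particular, it holds for every finite group with at most one non-abelian chief factor.
\end{teor}

This covers all the finite groups named above. Further examples are the groups $\GL_n(A)$ over a finite commutative local ring $A$, the affine groups $\operatorname{AGL}_n(q)$, and the wreath products $Q\wr S_n$ and $S\wr Q$ with $Q$ solvable and $S$ simple. The solvability assumption can also be relaxed.

\begin{teor}\label{th:Large}
There is an absolute constant $D$ such that Theorem~\ref{th:One} remains true if $R$ and $G/L$ are only assumed to have no non-abelian composition factor of order less than $D$.
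\end{teor}

Call a partition of a finite group into $k\geq2$ cosets $x_iH_i$ \emph{bad} if the indices are pairwise different and no non-trivial normal subgroup lies in all the $H_i$. Every counterexample to the conjecture has a finite quotient with a bad partition.

\begin{teor}\label{th:Finite}
For every $c$ there is a constant $D_c$ with the following property. If a finite group with at most $c$ non-abelian chief factors has a bad partition, then all its composition factors have order at most $D_c$.
\end{teor}

We do not settle the conjecture in general; see Remark~\ref{rem:Limits}.

The idea is to compare a union of cosets with a union of subgroups of $\mathbb{Z}$. Write $\delta(T)$ for the density of the integers divisible by some element of $T$. For a finite group $G$ let $\lambda(G)$ be the least number such that
\[
\delta(\{[G:H_1],\ldots,[G:H_k]\})\leq\lambda(G)\,\frac{|x_1H_1\cup\dots\cup x_kH_k|}{|G|}
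\]
for all families of cosets. A theorem of Sun \cite[Theorem 3.1]{Sun}, which goes back to \cite{BFF86} for nilpotent groups, says that $\lambda(G)=1$ for solvable $G$. Menon applies it modulo the subgroup generated by the $p$-elements, where $p$ is the largest prime divisor of $|G|$, and we follow this strategy. However, Sun's inequality is false already for $A_5$. Our substitute is a bound for $\lambda(G)$ which depends only on the primes dividing $|G|$. It suffices when $p$ is large compared with the simple group involved. When $p$ is small we work modulo the last term of the derived series instead. Most of the work consists in showing that these two ranges overlap.

Section 2 contains the bounds for $\lambda$, and Section 3 reduces Theorem~\ref{th:One} to a numerical condition on simple groups. Alternating groups are treated in Section 4 and the other simple groups in Section 5. Section 6 deals with large composition factors, and the theorems are deduced in Section 7. We use the Classification of Finite Simple Groups, published tables of maximal subgroups, and the bounds for their number collected in \cite{GM}.

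\section{Preliminaries and unions of cosets}

From now on groups are finite, apart from $\Zh=\prod_q\mathbb{Z}_q$ and its products with finite groups. For a finite set $\pi$ of primes put $\Pi(\pi)=\prod_{q\in\pi}q/(q-1)$. We write $\Pi(z)$ when $\pi$ consists of the primes up to $z$, and $\pi(G)$ for the set of prime divisors of $|G|$.

Let $u,u'$ be independent uniformly distributed elements of $\Zh$. Then $\delta(T)$ is the probability that some $t\in T$ divides $u$, and we take this as the definition when $T$ is infinite. The $\pi$-part of $u$ equals a given $\pi$-number $n$ with probability $1/(n\Pi(\pi))$. So if $T$ consists of $\pi$-numbers and $U$ is the set of $\pi$-numbers divisible by an element of $T$, then
\begin{equation}\label{eq:cells}
\Pi(\pi)\,\delta(T)=\sum_{n\in U}\frac1n .
\end{equation}

\begin{lemma}\label{lem:merge}
For finitely many pairs $(a_i,b_i)$ of positive integers,
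\[\delta(\{a_ib_i\})\leq\PP(a_i\mid u\text{ and }b_i\mid u'\text{ for some }i).\]
\end{lemma}
\begin{proof}
Fix a prime $q$, and for every $i$ move the $q$-part of $b_i$ to $a_i$. Condition on the components of $u,u'$ at the other primes. The move does not change the conditional probability of any single event, and it makes the events nested. So it does not increase the probability of their union. Now repeat this for all $q$.
\end{proof}

Let $N\unlhd G$ and let $C_i=x_iH_i$ be a family of cosets. We will always write
\[
n_i=[G:H_i],\qquad h_i=[G:H_iN],\qquad t_i=[N:N\cap H_i],
\]
so that $n_i=h_it_i$. For $x\in G$ put $T_x=\{t_i : C_i\cap xN\neq\emptyset\}$. A non-empty intersection $C_i\cap xN$ is a coset of $H_i\cap N$. The average over $x\in G$ is denoted by $\EE_x$.

\begin{lemma}\label{lem:fibre}
We have $\delta(\{n_i\})\leq\lambda(G/N)\,\EE_x\delta(T_x)$. Consequently $\lambda(G)\leq\lambda(G/N)\lambda(N)$, and $\lambda(G)=1$ if $G$ is solvable.
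\end{lemma}
\begin{proof}
Let $\alpha(u')$ be the proportion of $G$ covered by the sets $C_iN$ with $t_i\mid u'$. Exchanging the two averages shows that $\EE\,\alpha(u')=\EE_x\delta(T_x)$. By Lemma~\ref{lem:merge},
\begin{equation}\label{eq:slices}
\delta(\{n_i\})\leq\EE\,\delta(\{h_i: t_i\mid u'\}),
\end{equation}
and this is at most $\lambda(G/N)\,\EE\,\alpha(u')$. The second claim follows by applying the definition of $\lambda(N)$ in each coset of $N$. The third follows because $\lambda(C_q)=1$ for primes $q$.
\end{proof}

The next bound comes from the second moment method. The estimate for the intersection of two cosets which it rests on is also used in \cite[Theorem 4.1]{OH}. For a finite set $\omega$ of odd primes put
\[
\Theta(\omega)=\sum_{a,b}\frac1{\max(a,b)},\qquad\Lambda(\omega)=\frac{\Theta(\omega)}{\Pi(\omega)},
\]
where $(a,b)$ runs over the ordered pairs of coprime $\omega$-numbers.

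\begin{prop}\label{prop:moment}
\begin{enumerate}
\item If $\pi(G)\subseteq\omega\cup\{2\}$, then $\lambda(G)\leq\Lambda(\omega)$.
\item If no prime divisor of $|G/N|$ exceeds $z$, then $\delta(\{n_i\})^2\leq\Pi(z)\,\EE_x\delta(T_x)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi\supseteq\pi(G)$, let $U$ be as in \eqref{eq:cells} for $T=\{n_i\}$, and put $\alpha=|\bigcup C_i|/|G|$. For $n\in U$ choose $i$ with $n_i\mid n$ and put $D_n=C_i\times(n/n_i)\Zh$. This is a coset of index $n$ in $G\times\Zh$, so $D_n\cap D_{n'}$ has measure at most $1/\lcm(n,n')$. If $f$ is a sum of indicator functions of sets $D_n$, then $(\EE f)^2\leq\alpha\,\EE f^2$ by the Cauchy-Schwarz inequality.

(1) Take $\pi=\omega\cup\{2\}$. For each $k$ which is the odd part of an element of $U$, let $n(k)$ be the least such element. Let $f$ be the sum of the indicator functions of the $D_{n(k)}$. By \eqref{eq:cells}, $\EE f=\frac12\sum_{n\in U}1/n=\Pi(\omega)\delta(T)$.

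If $k'/k=a/b$ in lowest terms, then $\lcm(n(k),n(k'))$ is divisible by both $an(k)$ and $bn(k')$. For fixed $(a,b)$ each of $k,k'$ determines the other, so these pairs contribute at most $\EE f/\max(a,b)$ to $\EE f^2$. Hence $\EE f^2\leq\Theta(\omega)\EE f$, and therefore $\Pi(\omega)\delta(T)\leq\Theta(\omega)\alpha$.

(2) Suppose first that $\pi$ is the set of primes up to $z$, and sum over all $n\in U$. Then $\EE f=\Pi(z)\delta(T)$ and
\[
\EE f^2\leq\prod_{q\leq z}\sum_{j\geq0}\frac{2j+1}{q^j}=\prod_{q\leq z}\frac{1+1/q}{(1-1/q)^2}\leq\Pi(z)^3 .
\]
So $\delta(T)\leq\sqrt{\Pi(z)\alpha}$. Apply this in $G/N$ to the right-hand side of \eqref{eq:slices} and use the concavity of the square root.
\end{proof}

For a non-abelian simple group $S$ let $v=v(S)$ be the number of primes $q\geq5$ dividing $|S|$.

\begin{cor}\label{cor:lambda}
For all $k$, the number $\lambda(S^k)$ is at most $2.54$, $4.3$, $7$ for $v=1,2,3$ respectively, and at most $11\cdot1.545^{v-4}$ for $v\geq4$. If $\pi(S)=\{2,3,5,7\}$, it is at most $3.95$.
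\end{cor}
\begin{proof}
We use Poisson kernels, as is done for gcd sums in \cite{ABS}. Let $\rho$ be the Cauchy distribution with $\int e^{is\xi}d\rho(\xi)=e^{-|s|/2}$. Since $1/\max(a,b)=(ab)^{-1/2}e^{-|\ln(a/b)|/2}$, we have
\[
\Theta(\omega)=\int\prod_{q\in\omega}\Big(\sum_{j\in\mathbb{Z}}q^{-|j|/2+ij\xi}\Big)d\rho(\xi).
\]
Each factor is positive and at most $(1+q^{-1/2})/(1-q^{-1/2})$. So adding a prime $q$ to $\omega$ multiplies $\Lambda(\omega)$ by at most $(1+q^{-1/2})^2$. For $q=7,11,13,17$ this is less than $1.899$, $1.694$, $1.6317$, $1.544$.

Clearly $\Lambda(\{3\})=4/3$. Counting the pairs $(3^i,5^j)$ by their larger entry gives
\[
\Theta(\{3,5\})\leq1+2\cdot\frac78+2\Big(\frac15+\sum_{j\geq2}\frac{2j-2}{5^j}+\sum_{i\geq2}\frac{i-1}{3^i}\Big)=3.9,
\]
so $\Lambda(\{3,5\})\leq2.08$. Start from $\{3,5\}$ if $5$ divides $|S|$ and from $\{3\}$ otherwise, and add the remaining primes.
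\end{proof}

Cosets of subgroups of coprime indices always meet. So the indices of pairwise disjoint cosets of proper subgroups form a \emph{linked} set, by which we mean a finite set of integers greater than $1$, no two of which are coprime. Call two disjoint sets $A,B\subseteq\Zh$ \emph{opposite} if they are defined by conditions at a finite set of primes, none of which divides both an element of $A$ and an element of $B$.

\begin{lemma}\label{lem:opposite}
Let $T$ be linked and let $A,B$ be opposite. The elements of $A\cup B$ divisible by no element of $T$ have measure at least $\min(\PP(A),\PP(B))$.
\end{lemma}
\begin{proof}
Choose uniformly distributed $a\in A$ and $b\in B$ in such a way that $b=a+1$ at all primes outside the given finite set. No prime divides both, so at most one of them is divisible by an element of $T$. Hence the proportions of such multiples in $A$ and in $B$ add up to at most $1$.
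\end{proof}

\section{Reduction to simple groups}

The following is a version for arbitrary groups of the count in \cite[Section 3]{Menon}.

\begin{prop}\label{prop:cut}
Suppose that $G$ has a bad partition and $1\neq N\unlhd G$. Then $N$ has a partition into cosets of proper subgroups whose set $T$ of indices satisfies
\[\Pi(\pi(G))\,\lambda(G/N)\,\delta(T)>1.\]
\end{prop}
\begin{proof}
The set $I=\{i:t_i>1\}$ is not empty. The parts outside $I$ are unions of cosets of $N$. Hence the parts in $I$ partition a certain set of cosets of $N$, which we call \emph{split}. The proportion of split cosets is $\nu=\sum_{i\in I}1/n_i$. The $n_i$ are distinct and finite in number, so \eqref{eq:cells} and Lemma~\ref{lem:fibre}, applied to the parts in $I$, give
\[
\nu<\Pi(\pi(G))\,\delta(\{n_i:i\in I\})\leq\Pi(\pi(G))\,\lambda(G/N)\,\nu\max_x\delta(T_x).\qedhere
\]
\end{proof}

For a non-abelian simple group $S$ and a prime $r$, let $d_r$ be the least $d$ such that $S$ is a section of $\GL_d(r)$. Let $\mathcal{B}(S)$ consist of the indices of the maximal subgroups of $S$ and all the numbers $r^{d_r}$. For a prime $p$ let $\mathcal{B}(C_p)$ consist of $p$ and the numbers $r^{\ord_p(r)}$ for primes $r<p$. In both cases let $\eps(S)$ be the supremum of $\delta(T)$ over the linked sets $T$ of multiples of elements of $\mathcal{B}(S)$. For solvable groups, part (2) of the next lemma is due to Menon \cite[Section 4]{Menon}.

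\begin{lemma}\label{lem:index}
Let $N$ be a group all of whose simple quotients are isomorphic to $S$, and let $H<N$.
\begin{enumerate}
\item If $S$ is non-abelian, then $[N:H]$ is divisible by an element of $\mathcal{B}(S)$.
\item If $S=C_p$ and the non-abelian composition factors of $N$ only involve primes less than $p$, then $[N:H]$ is divisible by $p$ or by $r^{\ord_p(r)}$ for a prime $r\neq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $H$ is maximal and core-free. Let $V$ be a minimal normal subgroup, so that $N=VH$ and $[N:H]=[V:V\cap H]$. If $V$ is abelian of order $r^d$, then $[N:H]=r^d$ and $N/V$ embeds in $\GL_d(r)$. So either $N=V\cong S$, or $S$ is a section of $\GL_d(r)$. Both claims follow in this case.

Let $V=Y^k$ with $Y$ non-abelian simple, and suppose $k\geq2$. Then $H$ permutes the factors transitively. If the projections of $V\cap H$ to the factors are proper, they have a common index $a>1$, and $a^k$ divides $[N:H]$. Otherwise $V\cap H\cong Y^l$ for a proper divisor $l$ of $k$, and $2^k$ divides $[N:H]$ because $4$ divides $|Y|$. Thus $r^k$ divides $[N:H]$ for some prime $r$. As $S$ is a section of $S_k\leq\GL_k(r)$, both claims follow again.

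Finally let $k=1$. In (1), $N$ is perfect and $\operatorname{Out}(Y)$ is solvable, so $N/C_N(Y)\cong Y\cong S$. Hence $[N:H]$ is the index of a proper subgroup of $S$. In (2), $p$ divides $|\operatorname{Aut}(Y)|$ but not $|Y|$, so $Y$ is of Lie type over a field of order $q_0^p$. A primitive prime divisor of $q_0^p-1$ then divides $|Y|$ and exceeds $p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:b}
For a prime $p$ put $b(p)=\Pi(p)\eps(C_p)$. Then $b(p)$ is at most $0.63$, $0.39$, $0.23$, $0.12$ for $p\geq11$, $17$, $37$, $131$ respectively. If $\Pi(p)\geq11$, then $b(p)\leq0.1\cdot1.545^{11-\Pi(p)}$.
\end{lemma}
\begin{proof}
Let $p\geq11$, let $r<p$ be prime and let $e=\ord_p(r)$. Then $e\geq3$ and $p$ divides $(r^e-1)/(r-1)$. Since $\sum_r\big(\frac1{r-1}-\ln\frac r{r-1}\big)<\frac12$, we get
\begin{equation}\label{eq:Cp}
\delta(\mathcal{B}(C_p))\leq\frac1p\Big(1+\sum_{r<p}\frac1{r-1}\Big)\leq\frac{1.5+\ln\Pi(p)}p .
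\end{equation}
By \cite{RS}, $\Pi(z)<e^\gamma(\ln z+1/\ln z)$ for $z>1$, and $\Pi(z)<e^\gamma(\ln z+1/(2\ln z))$ for $z\geq286$. So if $x=\Pi(p)\geq11$, then $p>286$ and $x<1.81\ln p$. Thus $b(p)\leq x(1.5+\ln x)e^{-x/1.81}$. This function is below $0.1$ at $x=11$, and for $x\geq 11$ its logarithmic derivative is below $-\ln1.545$. This proves the last claim.

The numbers $r^e>1000$ contribute at most
\[2^{-10}+3^{-7}+5^{-5}+7^{-4}+\sum_{r\geq11}r^{-3}<0.004\]
to $\delta(\mathcal{B}(C_p))$; the last sum is less than $0.00182$. Factoring $r^e-1$ for the fourteen smaller prime powers with $e\geq3$ shows that these occur exactly as in Table~\ref{tab:primes}. Its last row is obtained by adding reciprocals. For $p=31$ we also subtract $1/62$, by Lemma~\ref{lem:opposite} applied to $\{32\mid u,\ 31\nmid u\}$ and $\{31\mid u,\ 2\nmid u\}$.

For the other primes with $\Pi(p)<11$ we have $b(p)\leq\Pi(p)/p+0.044$. The quotient $\Pi(p)/p$ decreases with $p$. It is below $0.182$ for $p=37$ and below $0.068$ for $p=131$.
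\end{proof}

\begin{table}[ht]
\caption{Data for small primes}\label{tab:primes}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}\hline
$p$&11&13&17&19&23&29&31&73&127\\\hline
$\Pi(p)<$&4.82&5.22&5.54&5.85&6.12&6.34&6.55&7.94&8.79\\\hline
$r^e<1000$&243&27, 625&256&343&--&--&32, 125&512&128\\\hline
$b(p)<$&0.48&0.63&0.37&0.35&0.30&0.25&0.39&0.16&0.18\\\hline
\end{tabular}
\end{table}

Say that $G$ has \emph{type $S$} if it is as in Theorem~\ref{th:One} with $L/R$ a non-trivial power of the non-abelian simple group $S$. By Lemma~\ref{lem:fibre}, a bound valid for all $\lambda(S^k)$ is then valid for $\lambda$ of every quotient of $G$.

Suppose that $G$ has a bad partition, and that the largest prime $p$ in $\pi(G)$ divides the order of no non-abelian composition factor. Let $O^{p'}(G)$ be the subgroup generated by the $p$-elements. Its only simple quotient is $C_p$, so Proposition~\ref{prop:cut} and Lemma~\ref{lem:index} give
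\begin{equation}\label{eq:cutp}
\lambda(G/O^{p'}(G))\,b(p)>1.
\end{equation}

Put $E(1)=5.22$, $E(2)=6.55$, $E(3)=8.79$ and $E(v)=v+7.5$ for $v\geq4$. Let $P$ be the largest prime divisor of $|S|$. We call $S$ \emph{thin} if
\[\eps(S)\cdot\max\{E(v),\Pi(P)\}\leq1.\]

\begin{prop}\label{prop:thin}
If $S$ is thin, then no group of type $S$ has a bad partition.
\end{prop}
\begin{proof}
Suppose that $G$ has one, and let $p$ be the largest prime in $\pi(G)$. The last term $N$ of the derived series has only $S$ as a simple quotient, and $\lambda(G/N)=1$. So $\Pi(p)\eps(S)>1$ by Proposition~\ref{prop:cut} and Lemma~\ref{lem:index}. Hence $p>P$ and $\Pi(p)>E(v)$. For $v=1,2,3$ this forces $p\geq17,37,131$ respectively. By Corollary~\ref{cor:lambda} and Lemma~\ref{lem:b}, the left-hand side of \eqref{eq:cutp} is at most
\[2.54\cdot0.39,\qquad4.3\cdot0.23,\qquad7\cdot0.12\qquad\text{or}\qquad1.1\cdot1.545^{-1/2},\]
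according as $v=1,2,3$ or $v\geq4$. All four numbers are less than $1$.
\end{proof}

To verify thinness we use $\eps(S)\leq\delta(\mathcal{B}(S))\leq\zeta(S)+\mu(S)$. Here $\mu(S)=\sum_rr^{-d_r}$, and $\zeta(S)$ is the sum of the reciprocals of the \emph{minimal indices} of $S$, that is, the indices of proper subgroups which are minimal under divisibility. For any simple group $S$ let $m=m(S)$ be the least index of a proper subgroup. Note that $|S|$ divides $m!$.

\section{Alternating groups}

\begin{prop}\label{prop:An}
The group $A_n$ is thin for $n\geq9$. Moreover $\delta(\mathcal{B}(A_n))\leq1/(n-7)$ for $n\geq22$.
\end{prop}
\begin{proof}
Here $\Pi(P)\leq v+3\leq E(v)$. If $n\geq9$ and $A_n$ is a section of $\GL_d(r)$, then $d\geq n-2$, by \cite{FT} and \cite[Proposition 5.3.7]{KL}. So $\mu(A_n)\leq\sum_rr^{2-n}\leq2^{3-n}$. For $n\leq13$ the claim follows from the data of \cite{ATLAS} recorded in Table~\ref{tab:small}.

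Let $n\geq14$. An intransitive maximal subgroup has index $\binom nk$ with $k<n/2$. The index of an imprimitive one is divisible by the product $a_n$ of the primes in $(n/2,n]$. By Jordan's theorem a primitive one contains no $q$-cycle for a prime $q\leq n-3$. So its index is divisible by the product $a'_n$ of the odd primes up to $n-3$. We have $\delta(\{n,\binom n2\})\leq1/(n-1)$ and $\sum_{3\leq k<n/2}\binom nk^{-1}\leq2\binom n3^{-1}$, whence
\[
\delta(\mathcal{B}(A_n))\leq\frac1{n-1}+2\binom n3^{-1}+\frac1{a_n}+\frac1{a'_n}+2^{3-n}.
\]
For $n=14$ the second term can be dropped, since $91$ divides $\binom{14}k$ for $2\leq k\leq6$. The bound is then below $0.086$ for $14\leq n\leq16$, where $v=4$. It is below $0.067$ for $17\leq n\leq21$, where $v\leq6$. Both estimates suffice.

Let $n\geq22$. There are two primes in $(x/2,x]$ for every $x\geq11$, so $a_n>n^2/4$ and $a'_n>15(n-3)^2/4$. Hence the bound is at most $1/(n-1)+6/n^2\leq1/(n-7)$. Finally $E(v)\leq(n-1)/3+7.5\leq n-7$.
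\end{proof}

The four smallest alternating groups need separate arguments. The use of missing indices, and of the action on eight points, is modelled on Menon's treatment of the prime $7$ in \cite[Section 6]{Menon}.

\begin{prop}\label{prop:A78}
No group of type $A_7$ or $A_8$ has a bad partition.
\end{prop}
\begin{proof}
Suppose that $G$ has one. As $3.95\cdot0.23<1$, inequality \eqref{eq:cutp} shows that no prime in $\pi=\pi(G)$ exceeds $31$. If $29\in\pi$, apply Proposition~\ref{prop:cut} to $O^{29'}(G)$. As in the proof of Lemma~\ref{lem:b} we have $\delta(T)\leq1/29+0.004$. This is a contradiction, because $6.55\cdot3.95\cdot(1/29+0.004)<1$. So $29\notin\pi$ and $\Pi(\pi)<6.32$.

Now apply Proposition~\ref{prop:cut} to the last term $N$ of the derived series. It gives a partition of $N$ with $\Pi(\pi)\delta(T)>1$. Since $35$ divides $|\GL_{d_r}(r)|$, the number $d_r$ is at least $4,6,6,4,3,4,6,6,4,6$ for $r=2,3,5,7,11,13,17,19,23,31$ respectively. So the numbers $r^{d_r}$ with $r\in\pi$ odd contribute less than $0.0027$ to $\delta(T)$.

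For $A_7$ the other elements of $T$ are divisible by $7$, $15$ or $16$, and $\delta(\{7,15,16\})=1/4$. We apply Lemma~\ref{lem:opposite} to the following six disjoint sets:
\begin{itemize}
\item $\{16\mid u,\ (u,105)=1\}$ and $\{7\mid u,\ 2\nmid u,\ (u,15)>1\}$, of measures $\frac1{35}$ and $\frac1{30}$;
\item $\{15\mid u,\ (u,14)=1\}$ and $\{14\mid u,\ (u,15)=1\}$, of measures $\frac1{35}$ and $\frac4{105}$;
\item the remaining multiples of $15$ or $16$ prime to $7$, and $\{7\mid u,\ (u,30)=1\}$, of measures $\frac1{20}$ and $\frac4{105}$.
\end{itemize}
This gives $\delta(T)\leq\frac14-\frac{10}{105}+0.0027<1/6.32$, a contradiction.

For $A_8$ suppose first that $8\in T$. Then $N$ induces $A_8$ on the cosets of one of the subgroups $H$ in the partition. Every other subgroup $K$ in the partition satisfies $KH\neq N$, so it is intransitive. Its index is therefore divisible by $\binom8k$ for some $1\leq k\leq4$. Thus $\delta(T)\leq\delta(\{8,28,70\})=0.15$, a contradiction.

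So $8\notin T$, and no element of $T$ divides a $u$ whose $\pi$-part is $8$. We start from $\delta(\{8,15,28,35\})=3/14$ and use the opposite pairs
\begin{itemize}
\item $\{15\mid u,\ 9\nmid u,\ (u,14)=1\}$ and $\{28\mid u,\ (u,15)=1\}$, both of measure $\frac2{105}$;
\item the remaining odd multiples of $15$ or $35$, and $\{16\mid u,\ (u,105)=1\}$, of measures $\frac1{42}$ and $\frac1{35}$.
\end{itemize}
We obtain $\Pi(\pi)\delta(T)\leq6.32\,(\frac6{35}+0.0027)-\frac18<1$, the final contradiction.
\end{proof}

For $A_5$ and $A_6$ we need a better bound than Corollary~\ref{cor:lambda}.

\begin{lemma}\label{lem:A56}
If $S$ is $A_5$ or $A_6$, then $\lambda(S^k)\leq4/3$ for all $k$.
\end{lemma}
\begin{proof}
To $n=2^a3^b5^c$ attach the box $[0,2^{-a-c}]\times[0,3^{-b}]\times[0,(2/5)^c]$, of volume $1/n$. Let $\delta^*(T)$ be the volume of the union of the boxes of the elements of $T$. This union contains the box of every $\{2,3,5\}$-number $n$ divisible by an element of $T$. The points of that box whose coordinates exceed $\frac12,\frac13,\frac25$ times the respective side lengths have volume $1/(5n)$, and these sets are disjoint for different $n$. So $\delta^*(T)\geq\frac34\delta(T)$ by \eqref{eq:cells}.

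It remains to show that cosets of $S^k$ with index set $T$ cover a proportion at least $\delta^*(T)$ of the group. The side lengths are multiplicative in $n$. So the proofs of Lemmas~\ref{lem:merge} and~\ref{lem:fibre} apply to $\delta^*$, with the three coordinates in place of the primes. This reduces the claim to $k=1$. After rescaling, a coset of size $2^a3^b5^c$ has a box with sides $2^{a+c}$, $3^b$, $(5/2)^c$. We must show that the size of a union of cosets is at least the volume of the union of their boxes. Since $A_5<A_6$, we may take $S=A_6$.

We may assume that no box lies in another. For at most two cosets the claim is clear, since the size of an intersection is at most the gcd of the sizes. The order of a proper subgroup of $A_6$ divides $24$ or $36$, or equals $5$, $10$ or $60$. So the family consists of three or four of the following: cosets $X_1,X_2,X_3$ of sizes $2^a$, $3\cdot2^b$, $9\cdot2^c$ with strictly decreasing $2$-parts, and a coset $Z$ of size $5e$. Here $e\leq2$, because the box of size $60$ contains that of size $24$.

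Let $X$ be the union of the $X_j$ which are present, and let $\sigma$ be $|X|$ minus the volume of the union of their boxes. If two are present, then $\sigma\geq0$. If all three are present, then
\[
\sigma=(2^b-|X_1\cap X_2|)+(3\cdot2^c-|X_2\cap X_3|)-|(X_1\cap X_3)\setminus X_2|,
\]
and $|X_1\cap X_3|\leq2^c$. A bracket which is not zero is at least $2^c$. If both are zero, then $X_1\cap X_2$ and $X_2\cap X_3$ have coprime indices in $X_2$. They then meet in $2^c$ points, so the last term vanishes. Thus $\sigma\geq0$ in all cases, and we may assume that $Z$ is present.

Let $W$ be the volume which the box of $Z$ shares with the other boxes. We need $|Z\cap X|\leq W+\sigma$. A coset of a subgroup of order prime to $5$ meets $Z$ in at most $e$ points. We have $W=2e$, except when the family consists of three cosets of sizes $10,6,9$, where $W=e=2$. So only this family and the families containing all three $X_j$ remain. In them $b=1$ or $b=2$.

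Let $b=1$, so that $c=0$. If $|X_2\cap X_3|=3$, then $X_2\cup X_3$ lies in a coset of the normalizer of a subgroup of order $3$. This normalizer has order $18$, so $|Z\cap X|\leq W$. Otherwise $\sigma\geq1\geq|Z\cap X_3|$, which suffices.

Let $b=2$, so that $a=3$ and $X_2$ is a coset of a subgroup $A_4$. If $|X_1\cap X_2|=4$, then $X_1\cup X_2$ lies in a coset of the normalizer of a four-group. This has order $24$, so $|Z\cap X|\leq W$. Otherwise $|X_1\cap X_2|\leq2$ and $|X_2\cap X_3|\leq3$. Then $\sigma\geq2^{c+1}-1\geq|Z\cap X_3|$, which again suffices.
\end{proof}

The next argument includes solvable groups, so it also recovers the theorem of \cite{Menon}.

\begin{prop}\label{prop:A56}
If $G$ is solvable or has type $A_5$ or $A_6$, then $G$ has no bad partition.
\end{prop}
\begin{proof}
Suppose that $G$ has one, and let $p$ be the largest prime in $\pi(G)$. By Lemma~\ref{lem:A56}, Lemma~\ref{lem:b} and \eqref{eq:cutp}, we have $p\leq7$.

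Let $p\leq5$. Apply Proposition~\ref{prop:cut} with $N=O^{p'}(G)$ if $G$ is solvable, and with the last term of the derived series otherwise. We get $\delta(T)>1/\Pi(p)$. For $p=2$ this is absurd. For $p=3$ the elements of $T$ are multiples of $3$ or $4$. As $T$ is linked, $\delta(T)\leq\max\{\frac13,\delta(\{4,6\})\}=\frac13$. For $p=5$ they are multiples of $5$, $6$, $16$ or $81$. Either they have a common prime divisor, or each has at least two prime divisors. So
\[
\delta(T)\leq\max\{\delta(\{6,10,16\}),\ \delta(\{6,15,81\}),\ \tfrac15,\ \delta(\{6,10,15\})\}=\tfrac4{15}.
\]
Both bounds equal $1/\Pi(p)$, a contradiction.

Let $p=7$ and $N=O^{7'}(G)$. Divide the parts with $t_i>1$ into the set $I_0$ of those with $7\nmid t_i$ and the set $I_1$ of those with $7\mid t_i$. For a split coset $xN$ let $T_0,T_1$ be the corresponding subsets of $T_x$, and let $\beta$ be the proportion of $xN$ covered by parts in $I_1$. By \eqref{eq:cells} and Lemma~\ref{lem:fibre},
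\[
\sum_{i\in I_0}\frac1{n_i}\leq\frac{15}4\cdot\frac43\,\EE_x\delta(T_0),\qquad
\sum_{i\in I_1}\frac1{n_i}\leq\frac{35}8\cdot\frac43\,\EE_x\delta(T_1).
\]
Add these with weights $5$ and $8$. We reach a contradiction once we show that every split coset satisfies
\begin{equation}\label{eq:seven}
F:=25\,\delta(T_0)+\tfrac{140}3\,\delta(T_1)<5+3\beta .
\end{equation}

We first claim that $\beta\geq7/t$ for every $t\in T_1$. Translate the partition of $xN$ to $N$, and let $C$ be a part whose subgroup $H$ has index $t$. This index is the product of the numbers $[A:(H\cap A)B]$ over the factors $A/B$ of a composition series of $N$. So $H\cap A\leq B$ for some factor $A/B\cong C_7$. Consider a coset $yA$ which meets $C$. A part whose subgroup $K$ satisfies $K\cap A\nleq B$ meets the seven cosets of $B$ in $yA$ equally. Hence so does the union of the other parts, which therefore contains at least $7|C\cap yA|$ elements of $yA$. These other parts have index divisible by $7$, and summing over the cosets $yA$ proves the claim.

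If $T_0$ is empty, then $\beta=1$ and $F\leq20/3<8$. Otherwise every element of $T_1$ is divisible by $14$, $21$ or $35$, and every element of $T_0$ by $8$, $3^6$ or $5^6$. Put $\eta=3^{-6}+5^{-6}$. If all elements of $T_1$ are even, then
\[F\leq25(\tfrac18+\eta)+\tfrac{140}3\cdot\tfrac1{14}<6.5.\]
If not, then every element of $T_0$ is divisible by $3$ or $5$, and
\[F\leq25(\tfrac7{120}+\eta)+\tfrac{140}3\cdot\tfrac{11}{105}<6.5.\]
Both estimates for $\delta(T_1)$ count all multiples of $14$. Let $t=\min T_1$, with $t=\infty$ if $T_1$ is empty. By \eqref{eq:cells}, we may subtract $16/(21j)$ from the bound for $F$ for each positive integer $j$ with $14j<t$. In the ranges $t=14$, $14<t\leq28$, $28<t\leq56$ and $t>56$ we get $F<6.5$, $5.74$, $5.36$ and $4.92$ respectively. By the claim, $5+3\beta$ is at least $6.5$, $5.75$, $5.375$ and $5$ in these ranges. This proves \eqref{eq:seven}.
\end{proof}

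\section{Sporadic groups and simple groups of Lie type}

In this section $S$ is a non-abelian simple group which is not isomorphic to an alternating group. We bound $\mu(S)$ by three observations.
\begin{enumerate}
\item[(a)] We have $r^{d_r}>(r-1)m$. Indeed, $\operatorname{PGL}_d(r)$ acts faithfully on $(r^d-1)/(r-1)$ points, and a simple section of $S_n$ has a proper subgroup of index at most $n$.
\item[(b)] By Dickson's list of the subgroups of $\PSL(2,q)$, we have $d_r\geq3$, unless $S=\PSL(2,r)$ and $d_r=2$.
\item[(c)] If $S$ has an element of prime power order $e$ coprime to $r$, then $d_r\geq\ord_e(r)$.
\end{enumerate}
Put $s=\log_2m$. Using (a) for $r\leq7$, or for $r\leq m$, and (b) for the other primes, we obtain for $m\geq50$
\begin{equation}\label{eq:mu}
\mu(S)\leq\min\Big\{\frac2m+0.002,\ \frac{s+2}m\Big\}.
\end{equation}

\begin{lemma}\label{lem:zeta}
If $m<8000$, then the maximal subgroups of $S$ have at most $33$ different indices. If $m\geq8000$, then $\zeta(S)\leq8s/m$.
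\end{lemma}
\begin{proof}
Let $\ell$ be the number of isomorphism types of maximal subgroups, so that $\zeta(S)\leq\ell/m$. For sporadic and exceptional groups, \cite[Tables 1 and 5]{GM} give $\ell\leq33$ if $m<8000$, and $\ell\leq8s$ otherwise. For a classical group of dimension $n\leq12$ and field parameter $q=r^f$, \cite[Table 3]{GM} shows that $\ell-31$ is at most the number of prime divisors of $f$. This gives the same bounds.

Let $S$ be classical of dimension $n\geq13$. Then $m>8000$ and $n\leq s+2$. Let $Q\in\{q,q^2\}$ be the order of the field of the natural module, so that $m\leq Q^n$ and $|S|\geq Q^{n(n-1)/2}/8$. There are at most $2n^{5.2}+n\log_2\log_2q\leq Q^{n(n-9)/2}/8$ classes of maximal subgroups \cite{Hasa}. So those of order less than $Q^{3n}$ contribute at most $Q^{-n}\leq1/m$ to $\zeta(S)$. By \cite[Lemma 4.3]{GM}, the others have at most $\frac32n+14\sqrt n+12+\log_2\log_2q\leq8s-1$ isomorphism types.
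\end{proof}

\begin{table}[ht]
\caption{Data for small simple groups}\label{tab:small}
\begin{tabular}{|c|c|c|c|c|}\hline
Group&$v$&Minimal indices&$\mu\leq$&$\eps\leq$\\\hline
$A_9$&2&9, 84, 120, 280&0.009&0.15\\\hline
$A_{10}$&2&10, 45, 126&0.005&0.14\\\hline
$A_{11}$&3&11, 2520&0.003&0.10\\\hline
$A_{12}$&3&12, 66, 220, 495, 5775&0.002&0.11\\\hline
$A_{13}$&4&13, 554400&0.001&0.08\\\hline
$\PSL(2,8)$&1&9, 28&0.022&0.17\\\hline
$\PSL(2,13)$&2&14, 78, 91&0.010&0.11\\\hline
$\PSL(3,3)$&1&13, 144&0.041&0.13\\\hline
$\PSL(3,4)$&2&21, 56, 120&0.035&0.11\\\hline
$\PSL(3,5)$&2&31, 4000&0.042&0.08\\\hline
$\PSL(4,3)$&2&40, 117, 130&0.017&0.06\\\hline
$\PSL(5,2)$&3&31, 64512&0.034&0.07\\\hline
$\PSU(3,3)$&1&28, 36, 63&0.038&0.12\\\hline
$\PSU(4,2)$&1&27, 36, 40, 45&0.054&0.17\\\hline
$\PSp(6,2)$&2&28, 36, 63, 120, 135&0.035&0.14\\\hline
$\mathrm{M}_{22}$&3&22, 77, 672&0.005&0.07\\\hline
$\mathrm{M}_{23}$&4&23, 40320&0.005&0.05\\\hline
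$\mathrm{M}_{24}$&4&24, 276, 759, 1288, 1771, 2024&0.005&0.06\\\hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:Lie}
Every non-abelian simple group which is not alternating is thin.
\end{prop}
\begin{proof}
We distinguish cases according to $m$. For $m\geq125$ we have $\Pi(P)\leq\Pi(m)\leq2\ln m$.

Let $m\geq1300$. By Mar\'oti's bound for primitive groups \cite{Maroti}, $|S|<m^{1+s}$. On the other hand $|S|\geq12\cdot32^v\prod_{5\leq q\leq31}(q/32)>2^{5v-7}$, the product being over primes. So both $E(v)$ and $\Pi(P)$ are at most $g=(s^2+s+45)/5$. We apply Lemma~\ref{lem:zeta} and \eqref{eq:mu}. For $m<8000$ they give
\[g\,\eps(S)\leq\frac{35g}m+0.002g\leq0.88+0.1<1.\]
For $m\geq8000$ they give $g\,\eps(S)\leq g(9s+2)/m<0.7$.

Let $50\leq m<1300$, and let $\zeta_0$ be the sum of the reciprocals of the different indices below $1000$ of maximal subgroups. By Lemma~\ref{lem:zeta} and \eqref{eq:mu}, $\eps(S)\leq\zeta_0+2/m+0.035$. The groups and indices in question are listed in \cite{DM,RD}, and we read off the following.
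\begin{itemize}
\item If $m\geq125$, then $v\leq7$ and $\zeta_0<0.016$. The first bound is attained by $\PSL(10,2)$. The largest $\zeta_0$ occurs for $\PSU(5,2)$, with indices $165,176,297$. So $\eps(S)\leq0.067<1/14.5$, while $E(v)$ and $\Pi(P)$ are at most $14.5$.
\item If $m<125$, then $S$ is $\PSL(2,q)$ with $49\leq q\leq121$, $\PSL(3,q)$ with $7\leq q\leq9$, or one of $\PSL(4,4)$, $\PSL(5,3)$, $\PSL(6,2)$, $\PSU(3,4)$, $\PSU(3,5)$, $\PSU(4,3)$, $\PSp(4,4)$, $\PSp(8,2)$, $\mathrm{P}\Omega^\pm(8,2)$, $\operatorname{Sz}(8)$, $\mathrm{J}_2$, $\mathrm{HS}$. Here $v\leq3$ and $\zeta_0<0.036$. The largest $\zeta_0$ occurs for $\PSU(3,5)$, with indices $50,126,175,525$. So $\eps(S)\leq0.111<1/8.79$, while $E(v)$ and $\Pi(P)$ are at most $8.79$.
\end{itemize}

Let $m<50$. We take the indices from \cite{ATLAS} and from Dickson's list. We bound $\mu(S)$ using (a)--(c) for $r\leq7$, and (b) for $r\geq11$. This gives Table~\ref{tab:small}, and all groups in it are thin. For $\PSL(2,q)$ with $16\leq q\leq47$ we find $\zeta(S)\leq0.08$ and $\mu(S)\leq0.02$, except for $q=31$, where $\zeta(S)\leq0.04$ and $\mu(S)\leq0.043$. These groups have $v\leq3$ and $P\leq47$, so they are thin.

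Four groups remain, and for them we use Lemma~\ref{lem:opposite}. For $\PSL(2,7)$ the minimal indices are $7$ and $8$, and they divide $7^{d_7}$ and $2^{d_2}$ respectively. The opposite sets $\{8\mid u,\ 7\nmid u\}$ and $\{7\mid u,\ 2\nmid u\}$ give
\[\eps(S)\leq\tfrac14-\tfrac1{14}+0.004<1/5.22.\]
For $\PSL(2,11)$, $\mathrm{M}_{11}$ and $\mathrm{M}_{12}$ we have $v=2$, every minimal index is divisible by $11$ or $12$, and $\sum_{r\neq11}r^{-d_r}<0.008$. The opposite sets $\{12\mid u,\ 11\nmid u\}$ and $\{11\mid u,\ (u,6)=1\}$ give
\[\eps(S)\leq\tfrac16-\tfrac1{33}+0.008<1/6.55.\qedhere\]
\end{proof}

\section{Large composition factors}

In this section $G$ is an arbitrary finite group, and simple groups may be cyclic. Let $G_y$ be the smallest normal subgroup such that every composition factor $S$ of $G/G_y$ has $m(S)\leq y$. No prime divisor of $|G/G_y|$ exceeds $y$. By \eqref{eq:Cp}, Proposition~\ref{prop:An}, \eqref{eq:mu} and Lemma~\ref{lem:zeta},
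\begin{equation}\label{eq:decay}
\delta(\mathcal{B}(S))\leq m(S)^{-1/2}\qquad\text{whenever $m(S)$ is sufficiently large.}
\end{equation}

\begin{lemma}\label{lem:packing}
If $y$ exceeds a suitable absolute constant, then the set $T$ of indices of any pairwise disjoint cosets of proper subgroups $H_i$ of $G_y$ satisfies $\delta(T)\leq2y^{-1/2}$.
\end{lemma}
\begin{proof}
List the simple groups as $Y_1,Y_2,\ldots$ by increasing $m$, with $C_p$ first among those with $m=p$. Let $X_j$ be the smallest normal subgroup of $G$ such that all composition factors of $G/X_j$ are among $Y_1,\ldots,Y_j$. Then $G_y$ is a term of this series, and we only consider the factors below it. The only possible simple quotient of $X_{j-1}/X_j$ is $Y_j$. By Lemma~\ref{lem:index} and the choice of the ordering, the number
\[t_{ij}=[X_{j-1}:(H_i\cap X_{j-1})X_j]\]
is $1$ or a multiple of an element of $\mathcal{B}(Y_j)$. Moreover $[G_y:H_i]=\prod_jt_{ij}$.

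The sets $A_i=\{j:t_{ij}>1\}$ are non-empty, and any two of them meet. Indeed, if $A_i\cap A_{i'}=\emptyset$, then induction on $j$ gives $G_y=H_iX_jH_{i'}$. So $G_y=H_iH_{i'}$ and the two cosets intersect.

Take independent uniform $u_j\in\Zh$, and let $A$ be the set of $j$ such that an element of $\mathcal{B}(Y_j)$ divides $u_j$. By repeated use of Lemma~\ref{lem:merge}, $\delta(T)$ is at most the probability that $A$ contains some $A_i$. Put $k=\lfloor\sqrt y\rfloor$. By \eqref{eq:decay}, this probability does not decrease if $A$ is replaced by a fixed colour class of a uniformly random colouring of the $j$ with $k$ colours. At most one colour class contains some $A_i$, so the probability is at most $1/k$.
\end{proof}

\begin{prop}\label{prop:tail}
There is an absolute constant $y_0>1$ with the following property. If $G$ has a bad partition, $y\geq y_0$ and $G_y\neq1$, then $\lambda(G/G_y)\geq y^{1/5}$.
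\end{prop}
\begin{proof}
Put $N=G_y$ and let $I$ and $\nu$ be as in the proof of Proposition~\ref{prop:cut}. For $z\in\{y,y^2,y^4,\ldots\}$ let $I_z$ consist of the $i$ such that $H_i$ contains $G_{z^2}$ but not $G_z$. These sets partition $I$.

Fix $z$ and a split coset $xN$, and let $T_x$ be formed from the parts in $I_z$. In every coset of $G_z$ these parts induce disjoint cosets of proper subgroups. So Proposition~\ref{prop:moment}(2), applied to $N$ and its normal subgroup $G_z$, together with Lemma~\ref{lem:packing}, gives $\delta(T_x)^2\leq2\Pi(z)z^{-1/2}$. The indices $n_i$ with $i\in I_z$ have no prime divisor above $z^2$. Hence \eqref{eq:cells} and Lemma~\ref{lem:fibre} give
\[
\nu=\sum_z\sum_{i\in I_z}\frac1{n_i}\leq\nu\,\lambda(G/N)\sum_z\Pi(z^2)\sqrt{2\Pi(z)}\,z^{-1/4}.
\]
As $\Pi(z)=O(\ln z)$, the last sum is at most $y^{-1/5}$ for large $y$.
\end{proof}

\section{Proof of main theorems}

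The hypotheses of Theorems~\ref{th:One} and~\ref{th:Large} pass to quotients, so it is enough to exclude bad partitions. By Proposition~\ref{prop:moment}(1), for each $y$ there is a number $\Lambda_y$ such that $\lambda(X)\leq\Lambda_y$ whenever no prime divisor of $|X|$ exceeds $y$.

\begin{proof}[Proof of Theorem~\ref{th:One}]
Either $G$ is solvable or it has type $S$ for some $S$. Solvable groups and the types $A_5$ and $A_6$ are covered by Proposition~\ref{prop:A56}, and the types $A_7$ and $A_8$ by Proposition~\ref{prop:A78}. Every other $S$ is thin by Propositions~\ref{prop:An} and~\ref{prop:Lie}, so Proposition~\ref{prop:thin} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Large}]
Choose an integer $y_1>\max\{y_0,\Lambda_{y_0}^5\}$ and let $D>y_1!$. Suppose that $G$ has a bad partition. The non-abelian composition factors of $R$ and $G/L$ have $m>y_1$. So $G/G_y$ satisfies the hypothesis of Theorem~\ref{th:One} for all $y\leq y_1$.

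If $G/G_{y_0}$ is solvable, then $G_{y_0}=1$ by Proposition~\ref{prop:tail}. Otherwise $L/R$ is a power of a simple group with $m\leq y_0$. Then $\lambda(G/G_{y_1})\leq\Lambda_{y_0}<y_1^{1/5}$, so $G_{y_1}=1$. Both cases contradict Theorem~\ref{th:One}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Finite}]
Choose integers $y_{j+1}>\max\{y_j,\Lambda_{y_j}^{5c}\}$ for $0\leq j\leq c$. For one of these $j$, no non-abelian composition factor $S$ of $G$ has $y_j<m(S)\leq y_{j+1}$. By Lemma~\ref{lem:fibre}, $\lambda(G/G_{y_{j+1}})\leq\Lambda_{y_j}^c<y_{j+1}^{1/5}$. So $G_{y_{j+1}}=1$ by Proposition~\ref{prop:tail}, and $D_c=y_{c+1}!$ has the required property.
\end{proof}

\begin{rem}\label{rem:Limits}
The factor $\lambda$ cannot be removed. Take $a,b,c\in A_5$ of orders $2,3,5$ with $abc=1$. The cosets $\langle a\rangle$, $a\langle b\rangle$ and $\langle c\rangle$ cover $7$ elements, while $\delta(\{30,20,12\})=8/60$. So $\lambda(A_5)\geq8/7$.

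Our bound for $\Lambda_y$ grows faster than any power of $y$, so Proposition~\ref{prop:tail} is only effective when the minimal degrees of the non-abelian composition factors leave a large gap. For this reason the method does not reach groups with many different small simple factors. The direct products $A_5\times A_6\times\dots\times A_n$ for general $n$ are an example; compare \cite[Remark 5.1]{GM}.
\end{rem}

\end{document}
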